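\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\title{Ordinary lines, spanned planes, and triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that $n$ points in $\C^3$, at most $2n/3$ of which lie in any
plane, determine at least $n^2/34$ ordinary lines. This improves the bound
$n^2/40$ of Kroeker and Lund. For real point sets we obtain $13n^2/240$,
more than twice their bound, and give examples with $n^2/9+2n/3$ ordinary
lines. The optimal constants remain open.

The proofs count ordinary lines one spanned plane at a time. An inequality
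for frame determinants holds in every plane except for three Fermat
configurations. These are controlled by the imaginary parts of triple
products of the point vectors.
\end{abstract}

\section{Introduction}

A line is \emph{ordinary} for a finite point set $P$ if it contains exactly
two points of $P$. Write $t_2(P)$ for the number of such lines. The
Sylvester--Gallai theorem gives $t_2(P)>0$ for noncollinear real sets. This
fails in the complex plane, but Kelly~\cite{Kelly} showed that it holds for
complex sets that are not coplanar.

Far more is true when $P$ stays away from every plane. De Zeeuw~\cite{dZ}
proved a quadratic lower bound in $\R^3$, and Basit, Dvir, Saraf, and
Wolf~\cite{BDSW} asked for one in $\C^3$. Kroeker and
Lund~\cite[Theorem~1.2]{KL} answered their question: if no plane contains
more than $\alpha n$ of the $n$ points, then
$t_2(P)\ge\min\{1/40,(1-\alpha)/2\}n^2$. As far as we know, this is the best
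previous bound over both fields. They showed that the two lemmas behind the
constant $1/40$ are optimal, that Dowling configurations have $n^2/12$
ordinary lines, and they raised the problem of finding the true constant.

\subsection{Results in incidence geometry}

\begin{theorem}[Complex point sets]\label{thm:complex}
Let $0\le\alpha<1$, and let $P$ be a set of $n\ge1$ points in $\C^3$ with at
most $\alpha n$ points in each plane. Then
\[
t_2(P)\ge\min\left\{\frac1{34},\frac{1-\alpha}2\right\}n^2.
\]
\end{theorem}

\begin{theorem}[Real point sets]\label{thm:real}
If, in addition, $P\subset\R^3$, then
\[
t_2(P)\ge\min\left\{\frac{13}{240},\frac{1-\alpha}2\right\}n^2.
\]
\end{theorem}

We expect the asymptotically optimal complex constant for $\alpha=2/3$ to be
$1/12$, and we do not prove this. Our results place it in $[1/34,1/12]$.
With the example in Subsection~\ref{sec:tight}, they place the real constant
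in $[13/240,1/9]$.

\subsection{Proof ideas and novelty}

As in \cite{dBP,KL}, we represent the points by unit vectors in isotropic
position. Those papers add up contributions from spanned lines. We add up
contributions from spanned planes instead, using the fact that the
determinants of their frame operators have a known sum. That sum is so large
that many planes must contain few points, and small planar configurations
usually have many ordinary lines. Over $\R$ this already gives
Theorem~\ref{thm:real}.

Over $\C$ there are three exceptions, the Fermat configurations with $9$,
$12$, and $15$ points. The first is the Hesse configuration, which is also
the critical case in Kelly's proof. All three are far from real, and we
measure this by the imaginary part of the triple product, or Bargmann
invariant, of three unit vectors. We show that a Fermat plane has either a
small determinant or large imaginary parts. On the other hand, the
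fourth-moment lemma of \cite{KL} leads to an upper bound for the imaginary
parts over the whole set.

The new ingredients are the planar inequalities in Section~\ref{sec:planes}
and the global and local estimates for triple products in
Lemmas~\ref{lem:global} and~\ref{lem:fermat}. The facts about small
configurations in Lemma~\ref{lem:small} are essentially classical.

\paragraph{Conventions.}
We work projectively. A \emph{$k$-line} contains exactly $k$ points of the
set, and $t_k$ counts these lines. Sums over pairs and triples are ordered.
For unit vectors $u_i$, put
\[
\Pi_i=u_iu_i^*,\qquad x_{ij}=\tr(\Pi_i\Pi_j)=|\langle u_i,u_j\rangle|^2,
\qquad \Delta_{ijk}=\tr(\Pi_i\Pi_j\Pi_k).
\]
A \emph{planar configuration} $Q$ is a finite set spanning a projective
plane, together with a unit vector representing each point. We write
$m=|Q|$, let $b=b(Q)$ count its ordered noncollinear triples, and put
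\[
V(Q)=27\det\Bigl(\sum_{i\in Q}\Pi_i\Bigr),\qquad
J(Q)=\sum_{i,j,k\in Q\text{ noncollinear}}(\im\Delta_{ijk})^2.
\]
The determinant is taken on the three-dimensional span of the vectors. The
\emph{Fermat configuration} $\mathcal F_t$ consists of the $3t$ points
$[e_1-\zeta e_2]$, $[e_2-\zeta e_3]$, $[e_3-\zeta e_1]$ with $\zeta^t=1$.

\section{Frame normalization and triple products}

\subsection{Isotropic position}

The following is the theorem of Barthe and Forster~\cite{Barthe,Forster};
see \cite[Section~6.3]{Franks} for the complex case.

\begin{lemma}\label{lem:iso}
Suppose that $n$ nonzero vectors in $\C^D$ have the property that every
subspace $W$ with $0<\dim W<D$ contains fewer than $n\dim W/D$ of them. Then,
after an invertible linear map and rescaling to unit length, they satisfy
$\sum_i\Pi_i=(n/D)I$.
\end{lemma}

For the rest of this section, $P$ is a set of $n$ points of $\C\mathbb P^3$
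represented by unit vectors with $\sum_i\Pi_i=(n/4)I$.

\begin{lemma}[Summing over planes]\label{lem:sum}
Let $Q$ range over the intersections of $P$ with its spanned planes. Then
\[
\sum_Q(|Q|-2)t_2(Q)=(n-2)t_2(P),\qquad \sum_Qb(Q)\le n^3,\qquad
\sum_QV(Q)=\frac{27}{16}n^3.
\]
\end{lemma}
\begin{proof}
Each noncollinear triple lies in exactly one $Q$. This proves the first two
statements. By Cauchy--Binet, $V(Q)/27$ is the sum of
$\|u_i\wedge u_j\wedge u_k\|^2$ over the three-element subsets of $Q$, and
collinear subsets contribute zero. The same sum over $P$ is the third
elementary symmetric function of the eigenvalues of $\sum_i\Pi_i$, which is
$4(n/4)^3$.
\end{proof}

\subsection{A global bound on triple products}

Put $y_{ij}=x_{ij}-1/4$. For any unit vectors representing distinct points of
$\C\mathbb P^3$, Kroeker and Lund~\cite[Lemma~6.2]{KL} proved that
\[
\sum_{i\ne j}y_{ij}^2\le\frac{11}4\sum_{i\ne j}y_{ij}+\frac32t_2(P).
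\]
In isotropic position $\sum_{i,j}y_{ij}=0$, and $y_{ii}=3/4$. Hence
$\sum_{i,j}y_{ij}^2\le\frac32t_2(P)-\frac32n$, and so
\begin{equation}\label{eq:v}
v:=\frac1{n^2}\sum_{i,j}x_{ij}^2-\frac1{10}\le\frac{3t_2(P)}{2n^2}-\frac3{80}.
\end{equation}

\begin{lemma}\label{lem:global}
If $t_2(P)\le n^2/34$, then
$\sum_{i,j,k}(\im\Delta_{ijk})^2\le\frac3{800}n^3$.
\end{lemma}
\begin{proof}
Consider the self-adjoint operators
\[
C(X)=\frac1n\sum_i\tr(\Pi_iX)\Pi_i,\qquad R=\frac1n\sum_i\Pi_i\otimes\Pi_i,
\]
acting on the real $16$-dimensional space of Hermitian matrices and on the
$10$-dimensional space $\mathrm{Sym}^2\C^4$, respectively. Both have trace
$1$, and $\tr C^2=\tr R^2=\frac1{10}+v$. Moreover,
\[
n^3\tr C^3=\sum_{i,j,k}|\Delta_{ijk}|^2,\qquad
n^3\tr R^3=\sum_{i,j,k}\Delta_{ijk}^2.
\]
The sum in the lemma therefore equals $\frac12n^3(\tr C^3-\tr R^3)$.

We have $C(I)=I/4$. On the $15$-dimensional space of traceless matrices,
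write $C=\frac1{20}\mathrm{Id}+C_0$. Also write $R=\frac1{10}\mathrm{Id}+R_0$.
Then $C_0$ and $R_0$ are traceless, $\tr C_0^2=\tr R_0^2=v$, and
\[
\tr C^3=\frac7{400}+\frac3{20}v+\tr C_0^3,\qquad
\tr R^3=\frac1{100}+\frac3{10}v+\tr R_0^3.
\]
Real numbers $z_1,\dots,z_N$ with $\sum z_i=0$ and $\sum z_i^2=v$ satisfy
Okumura's inequality~\cite{Okumura}
\[
\Bigl|\sum z_i^3\Bigr|\le\frac{N-2}{\sqrt{N(N-1)}}\,v^{3/2}.
\]
Indeed, each $z_i$ is at most $a=\sqrt{(N-1)v/N}$, so one can expand
$\sum(z_i-a)(z_i+\frac a{N-1})^2\le0$, and then do the same for $-z_i$. Since
$13/\sqrt{210}+8/\sqrt{90}<7/4$, we obtain
\[
\tr C^3-\tr R^3\le\frac3{400}-v\Bigl(\frac3{20}-\frac74\sqrt v\Bigr).
\]
By \eqref{eq:v}, $v\le9/1360<(3/35)^2$, so the expression in parentheses is
positive.
\end{proof}

\section{Ordinary lines in a spanned plane}\label{sec:planes}

This section proves the following two inequalities. They hold for every
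choice of representing unit vectors.

\begin{proposition}\label{prop:complex}
If $Q$ is not projectively equivalent to $\mathcal F_3$, $\mathcal F_4$, or
$\mathcal F_5$, then
\begin{equation}\label{eq:complex}
124(m-2)t_2(Q)+25b(Q)\ge18V(Q).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:real}
If $Q$ is projectively equivalent to a real configuration, then
\begin{equation}\label{eq:real}
45(m-2)t_2(Q)+6b(Q)\ge5V(Q).
\end{equation}
\end{proposition}

We use a standard count, also found in \cite[Lemma~6.3]{KL}. If a flat
contains $s$ of $N$ points, then at most $N-s-1$ of the $s$ lines joining a
given outside point to these points contain a second outside point. Thus
\begin{equation}\label{eq:cross}
t_2\ge(N-s)(2s-N+1).
\end{equation}

\subsection{Small configurations without ordinary lines}

Part (i) below goes back to Kelly and Nwankpa~\cite{KN}. For (ii), see
\cite{KN,Limbos}. The proof of (iii) is Segre's product argument, as
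in~\cite{BK}, and (iv) uses the equality analysis of~\cite{dBP}.

\begin{lemma}\label{lem:small}
Let $Q$ be a planar configuration with no ordinary line.
\begin{enumerate}
\item[(i)] If $Q$ is partitioned into three $t$-lines, where $t\ge3$, then
$Q$ is projectively equivalent to $\mathcal F_t$.
\item[(ii)] It is impossible that $m=13$ and all spanned lines are $3$-lines.
\item[(iii)] It is impossible that $m=15$, $t_7=1$, and all other spanned
lines are $3$-lines.
\item[(iv)] If $m=15$, $t_5=3$, and all other spanned lines are $3$-lines,
then $Q$ is projectively equivalent to $\mathcal F_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A line through points of two parts meets the third part. Parametrize the
three lines, with their intersection points removed, so that collinearity
becomes $x+y+z=0$ in $\C$ if they are concurrent, and $xyz=1$ in $\C^*$
otherwise. In either group, the three parts have equal size and the sum of
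any two lies in the negative of the third. Hence they are cosets of one
subgroup of order $t$. This excludes the additive case, and in the
multiplicative case a diagonal change of coordinates gives $\mathcal F_t$.

(ii) There are exactly two Steiner triple systems on $13$ points~\cite{CR}.
One has the blocks $\{i,i+1,i+4\}$ and $\{i,i+2,i+7\}$ modulo $13$. The other
is obtained from it by exchanging $0$ and $1$ in the four blocks
$\{0,3,12\}$, $\{0,6,8\}$, $\{1,3,8\}$, $\{1,6,12\}$. We use only blocks
common to both systems.

Send $p_1$ and $p_2$ to the horizontal and vertical points at infinity, and
take $p_0=(0,0)$ and $p_9=(1,1)$. The blocks $\{0,1,4\}$, $\{2,4,9\}$,
$\{0,2,7\}$, $\{1,7,9\}$ give $p_4=(1,0)$ and $p_7=(0,1)$. By $\{1,2,5\}$,
the point $p_5$ is at infinity, say with slope $s$. The block $\{0,5,11\}$
gives $p_{11}=(a,sa)$ with $a\ne0$. The blocks $\{1,10,11\}$, $\{0,9,10\}$
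give $p_{10}=(sa,sa)$, and then $\{2,8,10\}$, $\{4,5,8\}$ give
$p_8=(sa,s(sa-1))$. Now $\det(p_{11}-p_7,p_8-p_7)=-a\ne0$, although
$\{7,8,11\}$ is a block.

(iii) Let $L$ be the $7$-line. Projection from any of the eight points of
$Q\setminus L$ maps the other seven bijectively onto $Q\cap L$. Take three of
the eight as coordinate points, with $L$ given by $z_1+z_2+z_3=0$. Let $O$
consist of the other five, and let $E$ consist of the four points of
$Q\cap L$ off the coordinate triangle. All coordinates on $O\cup E$ are
nonzero. Projection from $[1:0:0]$ preserves $z_2/z_3$ and maps $O$ onto
$E\cup\{[0:1:-1]\}$. Thus $\prod_Oz_2/z_3=-\prod_Ez_2/z_3$. The product of
this identity and its two cyclic shifts is $1=-1$.

(iv) By Lemma~\ref{lem:iso}, we may assume that $\sum_i\Pi_i=5I$, so that
$\sum_{i\ne j}x_{ij}=60$. For a $k$-line $L$, the operator
$S_L=\sum_{i\in L}\Pi_i$ has rank two and trace $k$. The pairs on $L$
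therefore contribute $\tr S_L^2-k\ge k^2/2-k$. Here $t_3=25$ and $t_5=3$, so
these lower bounds add up to $60$. Hence both nonzero eigenvalues of every
$S_L$ equal $k/2$, and $\sum_{j\in L\setminus\{i\}}x_{ij}=k/2-1$ for each
$i\in L$. If a point $i$ lies on $r$ of the $5$-lines, it lies on $7-2r$ of
the $3$-lines, and
\[
4=\sum_{j\ne i}x_{ij}=\tfrac32r+\tfrac12(7-2r).
\]
So $r=1$ for every point, and (i) applies.
\end{proof}

\subsection{Proofs of the planar inequalities}

Let $\ell$ be the largest number of collinear points of $Q$. The frame
operator $S=\sum_{i\in Q}\Pi_i$ has trace $m$, so $V\le m^3$.

\begin{lemma}\label{lem:long}
Both \eqref{eq:complex} and \eqref{eq:real} hold if $\ell=2$ or
$\ell\ge2m/3$.
\end{lemma}
\begin{proof}
If $\ell=2$, then $2(m-2)t_2=b=m(m-1)(m-2)\ge\frac29m^3$, which suffices.

Otherwise $\ell\ge3$, and $a=m-\ell$ satisfies $1\le a\le\ell/2$. Let $f$ be
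a unit vector in the span of $Q$ orthogonal to the vectors of the longest
line. Then $s=f^*Sf\le a\le m/3$. Hadamard's inequality and the AM--GM
inequality give $\det S\le s(m-s)^2/4$. This is increasing for
$0\le s\le m/3$, so $V\le\frac{27}4a\ell^2$. Next,
$b\ge3a\ell(\ell-1)\ge2a\ell^2$, and \eqref{eq:cross} gives
\[
(m-2)t_2\ge a(\ell+a-2)(\ell-a+1)\ge\tfrac23a\ell^2.
\]
For the last step, note that $(\ell+a-2)(\ell-a+1)$ is concave in $a$ and
check $a=1$ and $a=\ell/2$. Both inequalities follow from these three bounds.
\end{proof}

From now on, assume that $3\le\ell<2m/3$. It suffices to show that the
relevant one of
\[
G=124(m-2)t_2+25b-18m^3,\qquad H=45(m-2)t_2+6b-5m^3
\]
is nonnegative. Put
\[
A=\sum_{k\ge4}k(k-1)(k-3)t_k,\qquad B=\sum_{k\ge4}k(k-3)t_k.
\]
The identity $\sum_kk(k-1)t_k=m(m-1)$ gives $b=m(m-1)(m-3)+2t_2-A$.
Langer's inequality (\cite{Langer}; see also \cite[Corollary~3.4]{KL}) states
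that $\sum_kkt_k\ge m(m+3)/3$ when $\ell\le2m/3$. Consequently
\begin{equation}\label{eq:langer}
B\le\frac{m(m-9)}3+2t_2,\qquad\text{and also}\qquad A\le(\ell-1)B.
\end{equation}
Let $e=\max\{0,2\ell-m+1\}$, so that $\ell-1\le(m-3+e)/2$. Substituting
\eqref{eq:langer} gives
\begin{align}
G&\ge(99m-123-25e)t_2+\frac m6\bigl(17m^2-300m-225-25e(m-9)\bigr),\label{eq:G}\\
H&\ge(39m-60-6e)t_2-m\bigl(12m+9+e(m-9)\bigr).\label{eq:H}
\end{align}

\begin{lemma}\label{lem:medium}
If $e\ge1$ or $m=7$, then $G\ge0$ and $H\ge0$.
\end{lemma}
\begin{proof}
If $e=1$, then $m=2\ell\ge6$, and $t_2\ge m/2$ by \eqref{eq:cross}. Hence
\[
G\ge\tfrac m6(17m^2-28m-444)\ge0,\qquad H\ge\tfrac m2(13m-66)\ge0.
\]
If $e\ge2$, then $m\ge5$, $e\le m/3+1$, and $t_2\ge em/3$ by
\eqref{eq:cross}. The coefficients of $t_2$ in \eqref{eq:G} and \eqref{eq:H}
are at least $90m-148$ and $37m-66$. Hence
\begin{align*}
G&\ge\tfrac m6\bigl(17m^2-300m-225+e(155m-71)\bigr)
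\ge\tfrac m6(17m^2+10m-367)>0,\\
H&\ge\tfrac m3\bigl(e(34m-39)-36m-27\bigr)\ge\tfrac m3(32m-105)>0.
\end{align*}
Finally, let $e=0$ and $m=7$. Then $\ell=3$, and \eqref{eq:langer} gives
$t_2\ge3$. So $b\ge174$, $G\ge36$, and $H\ge4$.
\end{proof}

Since $e=0$ and $\ell\ge3$ imply $m\ge7$, only the case $e=0$, $m\ge8$
remains.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Kelly and Moser~\cite{KM} proved that $m$ noncollinear real points determine
at least $3m/7$ ordinary lines. With $e=0$, inequality \eqref{eq:H} then
gives $H\ge m(33m-243)/7$, which is positive for $m\ge8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
We have $\ell\le\lfloor(m-1)/2\rfloor$. If $m\ge19$, then $G\ge0$ by
\eqref{eq:G}. If $m=8$, then $\ell=3$, so by parity every point is on an
ordinary line. Thus $t_2\ge4$, $b\ge288$, and $G>0$.

Suppose that $9\le m\le18$ and $G<0$. We have
\[
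G=(124m-198)t_2-25A+g(m),\qquad g(m)=m(7m^2-100m+75).
\]
Put $\beta_m=\lfloor m(m-9)/3\rfloor$. Then \eqref{eq:langer} gives
$B\le\beta_m+2t_2$ and $A\le\lfloor(m-3)/2\rfloor(\beta_m+2t_2)$.
Substitution excludes $m=18$ and bounds $t_2$ as follows.
\[
\begin{array}{c|rrrrrrrrr}
m&9&10&11&12&13&14&15&16&17\\\hline
\beta_m&0&3&7&12&17&23&30&37&45\\
g(m)&-2322&-2250&-1958&-1404&-546&658&2250&4272&6766\\
t_2\le{}&3&2&2&2&2&1&1&0&0
\end{array}
\]
Lines with $4,5,6,7,8$ points contribute $4,10,18,28,40$ to $B$. Counting
pairs modulo $3$ gives
\[
t_2+t_5+t_8\equiv\tbinom m2\pmod3.
\]
Call a spanned line \emph{even} if it has an even number of points. The
number of even lines through a point is congruent to $m-1$ modulo $2$. This
has two consequences.
\begin{itemize}
\item If $m$ is even, the even lines cover $Q$. They therefore contribute at
least $m-2t_2$ to $B$.
\item If $m$ is odd, an even $k$-line meets at least $k$ other even lines. So
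if $t_2\le2$ and an even line exists, then one of them has at least four
points, and the even lines contribute at least $4(5-t_2)$ to $B$.
\end{itemize}
We now go through the table.

\smallskip\noindent$m=9$. Here $t_2\in\{0,3\}$. If $t_2=3$, then $B\le6$ and
$A\le12$, so $G\ge132$. If $t_2=0$, then $B=0$, and the lines form the affine
plane of order three. A parallel class and Lemma~\ref{lem:small}(i) give
$\mathcal F_3$.

\smallskip\noindent$m=10$. The congruence gives $t_2=0$, and then
$10\le B\le3$.

\smallskip\noindent$m=11$. As $B\le11$, there is no even line. The congruence
then gives $t_5\ge1$, so $10\le B\le7$.

\smallskip\noindent$m=12$. We have $10t_5+12-2t_2\le B\le12+2t_2$, so $t_5=0$.
The congruence gives $t_2=0$. Thus three $4$-lines partition $Q$, and
Lemma~\ref{lem:small}(i) gives $\mathcal F_4$.

\smallskip\noindent$m=13$. If $t_2=1$, then $B\ge20+16>19$. If $t_2=2$, then
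$B\ge10+12>21$. If $t_2=0$, then $B\le17$ excludes even lines, and the
congruence excludes $5$-lines. This contradicts Lemma~\ref{lem:small}(ii).

\smallskip\noindent$m=14$. If $t_2=0$, then $B\ge10+14>23$. If $t_2=1$, then
$B\le25$, and the congruence gives $t_5=0$. A $6$-line and the ordinary line
would leave at least six points to be covered by other even lines, forcing
$B\ge26$. So $t_6=0$, $A\le72$, and $G\ge396$.

\smallskip\noindent$m=15$. If $t_2=1$, then $B\ge20+16>32$. Hence $t_2=0$ and
$B\le30$, while $G<0$ means $A>90$. Some line therefore has at least five
points. A $6$-line would force $B\ge18+24$. So either $t_7=1$ or $t_5=3$, and
all other lines are $3$-lines. Lemma~\ref{lem:small}(iii) and (iv) give
$\mathcal F_5$.

\smallskip\noindent$m=16$. The even lines contribute at least $16$ to
$B\le37$, so $t_7=0$. Two $6$-lines would require a third even line, so
$t_6\le1$. Hence $A\le90+4\cdot19=166$ and $G>0$.

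\smallskip\noindent$m=17$. An $8$-line would force $B\ge40+32>45$. Hence
$A\le6\cdot45$ and $G\ge16$.

\smallskip
Thus $G<0$ only for the three excluded configurations.
\end{proof}

\section{Triple products in Fermat planes}

The normalization of $P$ can distort a Fermat plane by any projective
transformation. The next lemma shows that such a distortion cannot destroy
its imaginary parts without also reducing its determinant.

\begin{lemma}\label{lem:fermat}
Let $Q$ be projectively equivalent to $\mathcal F_t$, where $t\ge3$. Put
$\gamma=1/(2+2\cos(2\pi/t))$ and $D=V(Q)/m^3$. Then
\[
J(Q)\ge\frac{\gamma m^3}{144}\bigl(1-5(1-D)\bigr).
\]
\end{lemma}
\begin{proof}
Let $w_i$ be the unit vectors $(e_r-\zeta e_s)/\sqrt2$ defining
$\mathcal F_t$, and put $W_i=w_iw_i^*$. By polar decomposition, we may assume
that
\[
u_i=h^{1/2}w_i/\sqrt{N_i},\qquad N_i=\tr(hW_i),
\]
where $h$ is positive definite and $\tr h=3$. Write its eigenvalues as
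$1+a_1,1+a_2,1+a_3$, so that $\sum a_r=0$.

For Hermitian $3\times3$ matrices $X$ and $Y$,
\begin{equation}\label{eq:design}
\frac1m\sum_i\tr(XW_i)\tr(YW_i)=\frac{\tr X\tr Y+\tr(XY)}{12}.
\end{equation}
Indeed, for a uniformly random $w=w_i$ and distinct coordinates $r,s$, the
averages of $|w(r)|^4$ and $|w(r)w(s)|^2$ are $1/6$ and $1/12$. The other
monomials of bidegree $(2,2)$ average to zero, because $t\ge3$.

\paragraph{A lower bound for $J$.}
Consider the real trilinear form $\theta_h(X,Y,Z)=\im\tr(hXhYhZ)$ on
Hermitian matrices. Write $\theta_h(ijk)$ for its value at $(W_i,W_j,W_k)$.
Then
\[
\theta_h(ijk)=N_iN_jN_k\im\Delta_{ijk}.
\]
Let $(E_a)$ be an orthonormal basis of the Hermitian matrices. The form
$\theta_I$ vanishes when one of its arguments is $I$. Applying
\eqref{eq:design} in each of the three variables therefore gives
\begin{equation}\label{eq:pairing}
\frac1{m^3}\sum_{i,j,k}\theta_I(ijk)\theta_h(ijk)
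=\frac1{12^3}\sum_{a,b,c}\theta_I(E_a,E_b,E_c)\theta_h(E_a,E_b,E_c)
=\frac{27-\tr h^3}{2\cdot12^3}.
\end{equation}
For the last equality, use
$\im z\im z'=\frac12\operatorname{Re}(\bar zz'-zz')$ together with
\begin{align*}
\sum_{a,b,c}\tr(E_cE_bE_a)\tr(hE_ahE_bhE_c)&=(\tr h)^3,\\
\sum_{a,b,c}\tr(E_aE_bE_c)\tr(hE_ahE_bhE_c)&=\tr h^3.
\end{align*}
These follow from $\sum_a\tr(E_aX)E_a=X$ and $\sum_aE_aXE_a=(\tr X)I$.

If $w_i,w_j,w_k$ all lie on one coordinate line, then $\theta_I(ijk)=0$. In
every other case, direct calculation gives a $t$-th root of unity
$e^{\mathrm i\phi}$ for which
\[
|\det(w_i,w_j,w_k)|^2=\frac{1-\cos\phi}4,\qquad
\theta_I(ijk)^2=\frac{\sin^2\phi}{64}.
\]
So $\theta_I(ijk)^2\le|\det(w_i,w_j,w_k)|^2/(32\gamma)$ for all triples. In
particular, only noncollinear triples contribute to \eqref{eq:pairing}. By
Cauchy--Binet, the AM--GM inequality, and \eqref{eq:design},
\[
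\sum_{i,j,k}\theta_I(ijk)^2N_i^2N_j^2N_k^2
\le\frac6{32\gamma}\det\Bigl(\sum_iN_i^2W_i\Bigr)
\le\frac{m^3}{144\gamma}\Bigl(\frac{9+\tr h^2}{12}\Bigr)^3.
\]
Put $\xi=\sum a_r^2(3+a_r)/24$ and $\eta=\sum a_r^2/12$. Then
$0\le\xi\le1$, and the right side of \eqref{eq:pairing} is $(1-\xi)/144$.
Cauchy--Schwarz now gives
\[
\frac{144J(Q)}{\gamma m^3}\ge\frac{(1-\xi)^2}{(1+\eta)^3}
\ge1-2\xi-3\eta=1-\sum_rf(a_r),
\qquad f(a)=\frac{a^2}2+\frac{a^3}{12}.
\]
Let $c\le2$ be the sum of the positive $a_r$. One of the $a_r$ equals $\pm c$,
and the other two have the opposite sign or vanish. Since $f$ is convex on
$[-2,2]$ and $f(0)=0$, we have $\sum f(a_r)\le f(c)+f(-c)=c^2$. Thus
\begin{equation}\label{eq:Jc}
\frac{144J(Q)}{\gamma m^3}\ge1-\min\{c,1\}^2.
\end{equation}

\paragraph{An upper bound for $D$.}
Let $z_1,z_2,z_3$ be orthonormal eigenvectors of $h$, and put
$1+d_r=\frac3m\sum_i|\langle z_r,u_i\rangle|^2$. Then $\sum d_r=0$, and
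$D\le\prod(1+d_r)$ by Hadamard's inequality. By Cauchy--Schwarz and
\eqref{eq:design},
\[
1+d_r\ge\frac{3(1+a_r)}m\,
\frac{\bigl(\sum_i|\langle z_r,w_i\rangle|^2\bigr)^2}
{\sum_i|\langle z_r,w_i\rangle|^2N_i}
=\frac{3(1+a_r)}m\,\frac{(m/3)^2}{m(4+a_r)/12}
=1+\frac{3a_r}{4+a_r}.
\]
The sum $d\le2$ of the positive $d_r$ is therefore at least $3c/(4+c)$. One
of the $d_r$ equals $\pm d$, so
\[
D\le(1\pm d)(1\mp d/2)^2\le1-\tfrac34d^2+\tfrac14d^3.
\]
The last expression decreases on $[0,2]$. With $c_0=\min\{c,1\}$ we have
$d\ge3c_0/(4+c_0)$, and hence
\[
1-D\ge\frac{27c_0^2}{(4+c_0)^3}\ge\frac{c_0^2}5.
\]
Combining this with \eqref{eq:Jc} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:all}
Every planar configuration satisfies
\[
124(m-2)t_2(Q)+25b(Q)+\frac{1376}3J(Q)\ge18V(Q).
\]
\end{proposition}
\begin{proof}
Since $J\ge0$, Proposition~\ref{prop:complex} leaves only $\mathcal F_t$ with
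$t=3,4,5$. For these, $b=24t^2(t-1)=\frac89(1-1/t)m^3$. Also $\gamma\le1$ and
$D\le1$. By Lemma~\ref{lem:fermat}, the left side divided by $m^3$ is at
least
\[
\frac{200}9\Bigl(1-\frac1t\Bigr)+\frac{86}{27}\gamma-\frac{430}{27}(1-D).
\]
For $t=3,4,5$ we have $\gamma=1$, $\gamma=1/2$, and $\gamma>1/4$,
respectively. In each case the first two terms add up to at least $18$. As
$430/27<18$, the whole expression is at least $18D$.
\end{proof}

\section{Ordinary lines in space}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:complex} and~\ref{thm:real}]
Let $\sigma n$ be the largest number of coplanar points of $P$. By
\eqref{eq:cross}, $t_2(P)\ge(1-\sigma)(2\sigma-1)n^2$. This is at least
$(1-\alpha)n^2/2$ if $\sigma\ge3/4$, and at least $5n^2/72$ if
$7/12\le\sigma\le3/4$. Since $5/72>13/240>1/34$, we may assume that
$\sigma<7/12$.

Suppose that a line $L$ contains at least $n/2$ points. More than $5n/12$
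points lie off $L$. The plane spanned by $L$ and any one of them contains
fewer than $n/12$ points off $L$. Each point off $L$ is therefore joined to
$P\cap L$ by at least $5n/12$ ordinary lines, and $t_2(P)\ge25n^2/144$.

We may now assume that every line contains fewer than $n/2$ points. In
particular $n>4$, so Lemma~\ref{lem:iso} applies to the homogeneous vectors
of $P$. Choose representatives with $\sum_i\Pi_i=(n/4)I$. This changes each
spanned plane only by a projective transformation.

If $P$ is real, sum \eqref{eq:real} over the spanned planes.
Lemma~\ref{lem:sum} gives
\[
45n\,t_2(P)+6n^3\ge\frac{135}{16}n^3,
\]
so $t_2(P)\ge13n^2/240$.

In the complex case, suppose that $t_2(P)<n^2/34$. Each noncollinear triple
lies in one spanned plane, so Lemma~\ref{lem:global} gives
$\sum_QJ(Q)\le3n^3/800$. Summing Proposition~\ref{prop:all} yields
\[
124\,t_2(P)\ge\Bigl(\frac{243}8-25-\frac{43}{25}\Bigr)n^2=\frac{731}{200}n^2.
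\]
Since $731\cdot34=24854>24800=124\cdot200$, this is a contradiction.
\end{proof}

\subsection{Tightness of results}\label{sec:tight}

\paragraph{A real example.}
For $t\ge3$, take a regular $t$-gon and a translate of it in a parallel
plane. Add the $t$ points at infinity in the directions of their chords. A
projective transformation moves these $n=3t$ points into $\R^3$, and no plane
contains more than $2n/3$ of them. This set consists of two B\"or\"oczky
configurations with a common line. Its ordinary lines are the $t^2$ lines
joining the two polygons and one tangent at each vertex. Thus
\[
t_2=\frac{n^2}9+\frac{2n}3.
\]
The real construction in \cite{KL} has $n^2/6-3$ ordinary lines, with
smaller planes.

\paragraph{The role of planes.}
Consider the $18$ points $[e_r-\zeta e_s]$ of $\C\mathbb P^3$, where $r<s$
and $\zeta^3=1$. They are in isotropic position. Each is orthogonal to three
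others, and is joined to the remaining fourteen by $3$-lines. Give them equal
weight, and admit degenerate triples $(u,u,u')$ with $u\perp u'$ as
collinear. Spread evenly, these triples cover all diagonal pairs and two
thirds of the orthogonal pairs. Only $1/18$ of the ordered pairs remain,
which corresponds to $n^2/36$ ordinary lines. Theorem~\ref{thm:complex}
therefore exceeds any bound that stays valid for weighted configurations with
such degenerate lines.

\paragraph{Individual steps.}
The constant $3/800$ in Lemma~\ref{lem:global} is the exact value whenever
$v=0$. Proposition~\ref{prop:all} is an equality for the six vertices of a
complete quadrilateral and for $\mathcal F_3$, each in isotropic position. If
no spanned plane meets $P$ in a copy of $\mathcal F_3$, $\mathcal F_4$, or
$\mathcal F_5$, then summing \eqref{eq:complex} replaces $1/34$ by $43/992$,
which is greater than $1/24$. Reaching $1/12$ would thus require both better
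control of Fermat planes and a stronger planar inequality.

\end{document}
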